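\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbf I}
\newcommand{\e}{\mathbf e}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\allowdisplaybreaks

\begin{document}

\title[Optimal smoothing and Leibniz-type rules]{Optimal smoothing and Leibniz-type rules for bilinear multipliers in Lebesgue and mixed Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 42B15; Secondary: 42B20, 42B25}
\keywords{Bilinear multipliers, minimal smoothness, Leibniz rule, mixed Lebesgue spaces, endpoint estimates}

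\begin{abstract}
We determine exactly when bilinear multipliers of order $-\nu$ with product Sobolev regularity satisfy a Leibniz-type rule in mixed Lebesgue spaces. Our conditions on the regularity of the symbol, on the order of the derivative, and on the exponents, which may equal $1$ or $\infty$, are necessary and sufficient. We also find the exact ranges for the mixed-norm Kato--Ponce inequality and for the smoothing of bilinear fractional integrals.
\end{abstract}

\maketitle

\section{Introduction}

Let $D^s$ be the multiplier operator on $\R^d$ with symbol $|\xi|^s$. The Riesz potential $I_\nu$ gains $\nu$ derivatives in every norm, because $D^sI_\nu f=D^{s-\nu}f$. Consider now a bilinear operator
$$
T_m(f,g)(x)=(2\pi)^{-2d}\iint m(\xi,\eta)\widehat f(\xi)\widehat g(\eta)e^{ix\cdot(\xi+\eta)}\,d\xi\, d\eta
$$
of order $-\nu$, which means that $|m(\xi,\eta)|\lesssim(|\xi|+|\eta|)^{-\nu}$, with $0\le\nu<2d$. The identity is then replaced by the inequality
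\begin{equation}\label{rule}
\|D^sT_m(f,g)\|_{L^{\mathbf u}}\lesssim\|D^{s-\nu}f\|_{L^{\mathbf p}}\|g\|_{L^{\mathbf q}}+\|f\|_{L^{\mathbf p}}\|D^{s-\nu}g\|_{L^{\mathbf q}} .
\end{equation}
Here $\mathbf p,\mathbf q\in[1,\infty]^d$ and $1/u_j=1/p_j+1/q_j$. The norm of $L^{\mathbf p}$ is computed by taking first the $L^{p_1}$ norm in $x_1$, then the $L^{p_2}$ norm in $x_2$, and so on. The model cases are the product, $m=1$, and the bilinear fractional integral $\I_\nu$, with symbol $|(\xi,\eta)|^{-\nu}$.

To measure regularity, fix a smooth $\Psi$ supported in $1/2\le|(\xi,\eta)|\le2$ whose dyadic dilates sum to $1$ off the origin. Let $K_k$ be the inverse Fourier transform of $2^{k\nu}m(2^k\xi,2^k\eta)\Psi(\xi,\eta)$, and put
$$
\|m\|=\sup_{k\in\Z}\|\la y\ra^{r_1}\la z\ra^{r_2}K_k(y,z)\|_{L^2(\R^{2d})},\qquad \la y\ra=(1+|y|^2)^{1/2}.
$$
This is the H\"ormander condition in the product Sobolev space $W^{(r_1,r_2),2}$.

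Hart--Torres--Wu \cite[Theorems 3.3 and 4.4]{HTW} proved \eqref{rule} in Lebesgue spaces and in the spaces $L^p_tL^q_x$. They assume that $r_1=r_2=r\in(d/2,d]$, that all input exponents lie in $(d/r,\infty)$, and that $s$ is a positive even integer or
\begin{equation}\label{old}
s>d\,\big(\max_j 1/u_j-1\big)_+ .
\end{equation}
Our purpose is to replace these hypotheses by necessary and sufficient ones. We first recall the closest related work.

For $s=\nu=0$ in Lebesgue spaces, the study of symbols with limited regularity began with Tomita \cite{T} and Grafakos--Miyachi--Tomita \cite{GMT}. For $1<p,q<\infty$, Miyachi--Tomita \cite{MT} found the sharp conditions $r_1,r_2>d/2$ and $r_1+r_2>d/u-d/2$, and Park \cite{P} excluded the cases of equality. Other scales of symbol spaces, which we do not consider, appear in \cite{MST}. Leibniz-type rules for smooth symbols in many function spaces are due to Naibo--Thomson \cite{NT}. Symbols with Sobolev or Besov regularity were studied further in \cite{YLW,LWY}; we were not able to consult these two papers.

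For $m=1$, \eqref{rule} is the inequality of Kato--Ponce \cite{KP}. Its exact range in Lebesgue spaces was found by Muscalu--Schlag \cite{MS} and Grafakos--Oh \cite{GO}, and the endpoints were reached by Bourgain--Li \cite{BL} and Oh--Wu \cite{OW1}. After Torres--Ward \cite{TW} and \cite{HTW}, mixed-norm versions including the endpoints were obtained in \cite{OW1,OW2}. Benea--Zhai \cite{BZ} extended them to flag and multi-parameter rules and to smooth symbols of positive order. In all of these mixed-norm results the restriction on a full derivative is \eqref{old}. It is stated in \cite{OW2}, for Bessel potentials with polynomial weights, that the inequality fails in general without it.

We will see that for fixed exponents the true thresholds depend on the order of the norms. For $\theta\in[0,\infty)^d$ put
$$
\theta_j^*=\max_{i\le j}\theta_i,\qquad E_t(\theta)=\sum_{j=1}^d(\theta_j^*-t)_+ ,
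$$
and let $\gamma_j=1/u_j$. We show that \eqref{rule} holds for the whole class $\|m\|<\infty$ exactly when
$$
r_1,r_2>\tfrac d2,\qquad r_1+r_2>d+E_{3/2}(\gamma),\qquad s>E_1(\gamma)\ \text{ or $s$ is even},
$$
and an explicit list of endpoint exponents is avoided. The list is empty if $s<\nu$. If $s>\nu$ it consists of the pairs $(p_j,q_j)=(1,\infty),(\infty,1),(\infty,\infty)$.

In particular $r>3d/4$ always suffices, and $r>d/2$ suffices if all $u_j\ge2/3$. The hypotheses of \cite{HTW} force $r\to d$ as soon as one exponent tends to $1$. For $s\ne\nu$, rough symbols satisfy strong estimates on $L^1\times L^1$. Finally, in the target $L^p_tL^q_x(\R^{1+n})$ the exact threshold for $s$ is
$$
n\Big(\frac1q-1\Big)_++\Big(\frac1{\min(p,q)}-1\Big)_+ .
$$
This is smaller than \eqref{old} whenever $p<\min(1,q)$. For $L^{1/2}_tL^1_x$ it equals $1$ instead of $n+1$. To our knowledge, the mixed-norm thresholds and the classification of the endpoints are new.

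The main step is to factor the inputs, in the manner of Calder\'on and Lozanovskii, so that the kernel is only ever estimated in a Banach norm. We combine this with logarithmic bounds for shifted operators, as in \cite{MS,GO}, and with the exchange of low and high frequencies of \cite{BL}. Running extrema of exponents are familiar from the linear mixed-norm theory \cite{JS}.

Section 2 contains notation and basic lemmas. The main result, Theorem \ref{main}, is stated in Section 3, where we prove that its conditions are sufficient. Necessity is proved in Section 4. The Appendix contains two square function estimates used for the exponents $1$ and $\infty$.

\section{Function spaces}

We index norms by reciprocal exponents. For $\theta\in[0,\infty)^d$ let $[F]_0=|F|$, let $[F]_j$ be the $L^{1/\theta_j}(dx_j)$ norm of $[F]_{j-1}$, and let $\|F\|_\theta=[F]_d$. For a family $a=(a_k)_{k\in I}$ put $\|a\|_{\theta,v}=\big\|\,\|a_k\|_{\ell^v(I)}\big\|_\theta$. The set $I\subset\Z$ is always finite, and constants never depend on it.

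We use freely Fatou's lemma, H\"older's inequality $\|FG\|_{\theta+\theta'}\le\|F\|_\theta\|G\|_{\theta'}$, the identity $\||F|^t\|_{t\theta}=\|F\|_\theta^t$, and the subadditivity of $\|\cdot\|_{\theta,v}^\rho$ for small $\rho>0$. If $\theta\in[0,1]^d$ and $v\ge1$, then $\|\cdot\|_{\theta,v}$ is a norm. In that case, for measures $\mu_k$ of mass at most $1$ on a set $X$,
\begin{equation}\label{mink}
\Big\|\Big(\int F_k^w\,d\mu_k(w)\Big)_k\Big\|_{\theta,v}\le\sup_{(w_k)\in X^I}\|(F_k^{w_k})_k\|_{\theta,v}.
\end{equation}
This is Minkowski's inequality for the product of the normalized measures $\mu_k$.

Let $\phi$ be smooth, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put $S_k=\phi(2^{-k}D)$, $\Delta_k=S_k-S_{k-1}$ and $P_k=S_{k+1}-S_{k-5}$. We write $\la F\ra_Q$ for the mean of $F$ on $Q$, and $M$ for the Hardy--Littlewood maximal operator. We shall use two known results.

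\smallskip
\noindent(A) \cite{BCP} Suppose that a convolution operator between Banach-valued functions is bounded on $L^v$ for some $1<v\le\infty$ and satisfies H\"ormander's integral condition, both with constant $C_0$. Then it is of weak type $(1,1)$ and is bounded for $\|\cdot\|_\theta$, $\theta\in(0,1)^d$, with constants $\lesssim C_0$.

\smallskip
\noindent(B) \cite[Theorem 1.1]{BM} If $\theta\in(0,\infty)^d$ and $h$ is a Schwartz function, then $\|h\|_\theta\lesssim\|(\sum_l|\Delta_lh|^2)^{1/2}\|_\theta$. The case $L^p_tL^q_x$ is \cite[Theorem 5.1]{HTW}.

\smallskip
Let $\omega=c\la x\ra^{-d-2}$ have integral $1$, let $\omega_k=2^{kd}\omega(2^k\cdot)$, and put
$$
A_kF=\omega_k*|F|,\qquad \tau_k^yF(x)=F(x-2^{-k}y).
$$
If $h$ has spectrum in $|\xi|\lesssim2^k$, then $|h|+2^{-k}|\nabla h|\lesssim A_kh$.

A nonnegative family $a$ is \emph{slowly varying} if $\tau_k^ya_k\le C\la y\ra^La_k$ for some $C,L$ independent of $k$ and $y$. Implicit constants may depend on $C$ and $L$. Every family $(A_kF_k)$ is slowly varying, with $L=d+2$. The property is preserved by products, by powers, and by integrals or suprema of translates. We call $(I,\theta)$ \emph{admissible} if $I$ is a single point or all $\theta_j>0$.

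\begin{lemma}\label{shift}
Let $(I,\theta)$ be admissible, $0<v\le\infty$, $R\ge1$ and $|y_k|\le R$. If $0<\delta<v$ and all $\delta\theta_j<1$, then
$$
\big\|\big(\tau_k^{y_k}(A_k|F_k|^\delta)^{1/\delta}\big)\big\|_{\theta,v}\lesssim(\log 2R)^{1/\delta}\|(F_k)\|_{\theta,v}.
$$
Consequently $\|(\tau_k^{y_k}a_k)\|_{\theta,v}\lesssim R^\ep\|a\|_{\theta,v}$ for slowly varying $a$ and every $\ep>0$.
\end{lemma}

\begin{proof}
Taking powers, we may assume $\delta=1$. If $I$ is a point, use Minkowski's inequality. Otherwise consider the diagonal operator with kernels $\tau_k^{y_k}\omega_k$, which is a contraction on $L^v(\ell^v)$. The integral
$$
\int_{|x|>2|h|}|\tau_k^{y_k}\omega_k(x-h)-\tau_k^{y_k}\omega_k(x)|\,dx
$$
is $\lesssim\min(1,2^k|h|)$, and it is $\lesssim(2^k|h|)^{-2}$ when $2^k|h|>2R$. The sum over $k$ is $\lesssim\log2R$, so (A) applies. For the last assertion, note that $a_k\lesssim(A_ka_k^\delta)^{1/\delta}$.
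\end{proof}

The case $v=\infty$, $y_k=0$ shows that $M$ is bounded for $\|\cdot\|_\theta$ when $\theta\in(0,1)^d$.

\begin{lemma}\label{factor}
Let $\theta=\theta^{(1)}+\dots+\theta^{(l)}$ with every $(I,\theta^{(i)})$ admissible, and let $a$ be slowly varying with $\|a\|_{\theta,v}<\infty$. There are slowly varying families $a^{(i)}$ such that $a_k\lesssim\prod_ia_k^{(i)}$ and
$$
\|a^{(1)}\|_{\theta^{(1)},v}\prod_{i\ge2}\|a^{(i)}\|_{\theta^{(i)},\infty}\lesssim\|a\|_{\theta,v}.
$$
\end{lemma}

\begin{proof}
Let $F=\|a_k\|_{\ell^v}$ and normalize $\|F\|_\theta=1$. Then $F=\prod_j[F]_{j-1}/[F]_j$. Put
$$
F_i=\prod_j\big([F]_{j-1}/[F]_j\big)^{\theta_j^{(i)}/\theta_j},
$$
reading the exponent as $1/l$ if $\theta_j=0$. Then $F=\prod F_i$, and taking the norms one at a time gives $\|F_i\|_{\theta^{(i)}}\le1$. Let $F_k^{(1)}=F_1a_k/F$ and $F_k^{(i)}=F_i$ for $i\ge2$. By slow variation and H\"older's inequality,
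$$
a_k\lesssim(A_ka_k^{\delta/l})^{l/\delta}\le\prod_i\big(A_k(F_k^{(i)})^\delta\big)^{1/\delta}.
$$
Take the last factors as the $a_k^{(i)}$, with $\delta$ small, and apply Lemma \ref{shift}.
\end{proof}

\begin{lemma}\label{sup}
If $(I,\theta)$ is admissible, $a$ is slowly varying, $R\ge1$ and $\ep>0$, then
$$
\Big\|\Big(\sup_{|y|\le R}\tau_k^ya_k\Big)\Big\|_{\theta,\infty}\lesssim R^{E_0(\theta)+\ep}\|a\|_{\theta,\infty}.
$$
\end{lemma}

\begin{proof}
It suffices to show that the supremum over $y=t\e_j$, $|t|\le R$, costs $R^{\theta_j^*+\ep}$, and to compose these $d$ operations. Freeze $x_{j+1},\dots,x_d$. If $\theta_j^*=0$, the first $j$ norms are suprema and nothing is lost. Otherwise let $\lambda=1/\theta_j^*$. By slow variation,
$$
\sup_{|t|\le R}\tau_k^{t\e_j}a_k^\lambda\lesssim\sum_{n\in\Z,\ |n|\le R}\tau_k^{n\e_j}a_k^\lambda .
$$
The exponents $(\lambda\theta_1,\dots,\lambda\theta_j)$ define a norm. The triangle inequality and Lemma \ref{shift} in $\R^j$ therefore bound the sum at the cost $R^{1+\ep\lambda}$. Now take the power $1/\lambda$ and the remaining norms.
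\end{proof}

\begin{lemma}\label{LP}
Let $\theta\in(0,\infty)^d$. Suppose that $h_k$ is bounded, has spectrum in $2^{k-2}\le|\zeta|\le2^{k+2}$, and satisfies $|h_k|\le a_k$ with $a$ slowly varying. Then $\|\sum_{k\in I}h_k\|_\theta\lesssim\|a\|_{\theta,2}$.
\end{lemma}

\begin{proof}
Let $\chi$ be a Schwartz function with compact spectrum and $|\chi|\le\chi(0)=1$. For small $\ep$, the Schwartz function $h=\chi(\ep\cdot)\sum h_k$ satisfies $|\Delta_lh|\lesssim\sum_{|k-l|\le4}a_k$. Apply (B) and let $\ep\to0$.
\end{proof}

\section{Bilinear multipliers on mixed Lebesgue spaces}

From now on $\alpha_j=1/p_j$, $\beta_j=1/q_j$, $\gamma=\alpha+\beta$ and $\sigma=s-\nu$. The functions $f,g$ are Schwartz functions, and if $\sigma\le-d$ we require all their moments to vanish. The function $D^sT_m(f,g)$ is defined by the absolutely convergent integral with symbol $|\xi+\eta|^sm(\xi,\eta)$.

\begin{theorem}\label{main}
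Let $0\le\nu<2d$, let $s,r_1,r_2\ge0$, and let $\mathbf p,\mathbf q\in[1,\infty]^d$. There is a constant $C$ such that
\begin{equation}\label{L}
\|D^sT_m(f,g)\|_\gamma\le C\|m\|\big(\|D^\sigma f\|_\alpha\|g\|_\beta+\|f\|_\alpha\|D^\sigma g\|_\beta\big)
\end{equation}
for all $m$ of order $-\nu$ and all $f,g$ if and only if the following conditions hold.
\begin{enumerate}
\item[(i)] $r_1,r_2>d/2$ and $r_1+r_2>d+E_{3/2}(\gamma)$.
\item[(ii)] $s\in\{0,2,4,\dots\}$ or $s>E_1(\gamma)$.
\item[(iii)] If $s=\nu$, then $p_j,q_j>1$ and $u_j<\infty$ for all $j$. If $s>\nu$, then no pair $(p_j,q_j)$ equals $(1,\infty)$, $(\infty,1)$ or $(\infty,\infty)$.
\end{enumerate}
Moreover, if $s>\nu$, then {\rm(i)} and {\rm(ii)} alone imply \eqref{L} for those $m$ for which $m(\xi,0)$ and $m(0,\xi)$ are constant multiples of $|\xi|^{-\nu}$.
\end{theorem}

The case $s=\nu=0$ is a sharp bilinear H\"ormander multiplier theorem in mixed norms. The counterexamples in Section 4 apply to the two model operators, so we also obtain the following.

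\begin{corollary}\label{corKP}
Let $s>0$ and $\mathbf p,\mathbf q\in[1,\infty]^d$. The inequality
$$
\|D^s(fg)\|_{L^{\mathbf u}}\lesssim\|D^sf\|_{L^{\mathbf p}}\|g\|_{L^{\mathbf q}}+\|f\|_{L^{\mathbf p}}\|D^sg\|_{L^{\mathbf q}}
$$
holds if and only if $s$ is an even integer or $s>E_1(\gamma)$.
\end{corollary}

\begin{corollary}\label{corI}
Let $0<\nu<2d$, $s\ge0$ and $\mathbf p,\mathbf q\in[1,\infty]^d$. If $s\ne\nu$, then $\I_\nu$ satisfies \eqref{rule} if and only if {\rm(ii)} holds. If $s=\nu$, it does so if and only if {\rm(ii)} and {\rm(iii)} hold.
\end{corollary}

The two thresholds come from the next two estimates for positive operators.

\begin{proposition}\label{lin}
Let $(I,\theta)$ be admissible, $v\ge1$ and $t>E_1(\theta)$. Let $H_k\ge0$ satisfy $\int\la y\ra^tH_k(y)\,dy\le1$. Then, for slowly varying $a$,
$$
\Big\|\Big(\int H_k(y)\,\tau_k^ya_k\,dy\Big)\Big\|_{\theta,v}\lesssim\|a\|_{\theta,v}.
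$$
\end{proposition}

\begin{proof}
Let $\theta'_j=(1-\ep)\min(\theta_j,1)$ and $\theta^\circ=\theta-\theta'$, so that $E_0(\theta^\circ)\le E_1(\theta)+d\ep$. Factor $a_k\lesssim a_k'a_k^\circ$ by Lemma \ref{factor}, with $a'$ carrying the $\ell^v$ norm. The integral over $R\le\la y\ra<2R$ is bounded by a multiple of
$$
\sup_{|y|\le2R}\tau_k^ya_k^\circ\cdot\int_{R\le\la y\ra<2R}H_k(y)\,\tau_k^ya_k'\,dy .
$$
Use Lemma \ref{sup} for the first factor, and \eqref{mink} and Lemma \ref{shift} for the second. The norm of the product is $\lesssim R^{E_1(\theta)-t+(d+2)\ep}\|a\|_{\theta,v}$. For small $\ep$ this can be summed over dyadic $R\ge1$.
\end{proof}

\begin{proposition}\label{bil}
Assume {\rm(i)}. Let $\alpha,\beta\in[0,1]^d$ if $I$ is a point, and $\alpha,\beta\in(0,1)^d$ otherwise. Let $v_1,v_2\in[2,\infty]$ and $1/v=1/v_1+1/v_2$. Given kernels with $\|\la y\ra^{r_1}\la z\ra^{r_2}K_k\|_{L^2}\le1$, put
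$$
U_k(F,G)=\iint|K_k(y,z)|\,\tau_k^yF\,\tau_k^zG\,dy\,dz .
$$
Then $\|(U_k(a_k,b_k))\|_{\gamma,v}\lesssim\|a\|_{\alpha,v_1}\|b\|_{\beta,v_2}$ for slowly varying $a$ and $b$.
\end{proposition}

\begin{proof}
Decompose the integral into the regions $R_1\le\la y\ra<2R_1$, $R_2\le\la z\ra<2R_2$, with $R_1,R_2$ dyadic. By symmetry we consider only $R_1\le R_2$.

We split $\alpha=\alpha^\circ+\alpha'+\alpha''$ and $\beta=\beta'+\beta''$ into nonnegative vectors such that
\begin{equation}\label{split}
\alpha_j',\beta_j'\le\tfrac12,\qquad\alpha_j''+\beta_j''\le\tfrac12,\qquad\alpha_j^\circ\le(\gamma_j-\tfrac32)_++\ep .
\end{equation}
One such splitting is given by $\alpha_j'=\min(\alpha_j,\frac12)$, $\beta_j'=\min(\beta_j,\frac12)$ and $\alpha_j^\circ=(\gamma_j-\frac32)_+$. Indeed, if $\gamma_j>\frac32$, then $\alpha_j''=1-\beta_j$ and $\beta_j''=\beta_j-\frac12$. Otherwise $\alpha_j''+\beta_j''=(\alpha_j-\frac12)_++(\beta_j-\frac12)_+\le\frac12$.

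If $I$ is not a point, we need strictly positive entries. We then take $1-\ep$ times this splitting plus $\ep$ times the one determined by
$$
\beta_j'=\beta_j''=\beta_j/2,\qquad\alpha_j'=\alpha_j''=\min\big(\alpha_j/3,(1-\beta_j)/2\big).
$$
This preserves \eqref{split}.

Lemma \ref{factor} gives corresponding factorizations $a_k\lesssim a_k^\circ a_k'a_k''$ and $b_k\lesssim b_k'b_k''$, with $a'$ and $b'$ carrying the $\ell^{v_1}$ and $\ell^{v_2}$ norms. By the Cauchy--Schwarz inequality, the integral over our region is bounded by a multiple of
\begin{multline*}
\sup_{|y|\le2R_1}\tau_k^ya_k^\circ\cdot\Big(\int_{|y|\le2R_1}\tau_k^y(a_k')^2dy\Big)^{1/2}\Big(\int_{|z|\le2R_2}\tau_k^z(b_k')^2dz\Big)^{1/2}\\
\times\Big(\iint_{\text{region}}|K_k(y,z)|^2\,\tau_k^y(a_k'')^2\,\tau_k^z(b_k'')^2\,dy\,dz\Big)^{1/2}.
\end{multline*}
By Lemma \ref{sup}, the first factor costs $R_1^{E_{3/2}(\gamma)+(d+1)\ep}$. The three integrals are to be measured in
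$$
\|\cdot\|_{2\alpha',v_1/2},\qquad\|\cdot\|_{2\beta',v_2/2},\qquad\|\cdot\|_{2\alpha''+2\beta'',\infty},
$$
and by \eqref{split} these are all norms. So \eqref{mink}, H\"older's inequality and Lemma \ref{shift} show that the last three factors cost $R_1^{d/2+\ep}$, $R_2^{d/2+\ep}$ and $R_1^{-r_1+\ep}R_2^{-r_2+\ep}$. Altogether the region contributes
$$
\lesssim R_1^{E_{3/2}(\gamma)+d/2-r_1}R_2^{d/2-r_2+(d+5)\ep}\|a\|_{\alpha,v_1}\|b\|_{\beta,v_2}.
$$
By (i), for small $\ep$ every positive power of this is summable over $R_1\le R_2$.
\end{proof}

We also need two square function estimates, which are proved in the Appendix. The first moves a little integrability from one function to the other.

\begin{lemma}\label{weights}
Let $\alpha,\beta\in[0,1)^d$ with all $\gamma_j>0$, and let $\ep_0>0$. There are $\tilde\alpha,\tilde\beta\in(0,1)^d$ with $\tilde\alpha+\tilde\beta=\gamma$ and the following property. For all $F,g$ with finite norms $\|F\|_\alpha,\|g\|_\beta$, there are positive functions $w_k$ such that $(\tau_k^yw_k/w_k)^{\pm1}\lesssim\la y\ra^{\ep_0}$ and
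$$
\|(w_kA_kP_kF)\|_{\tilde\alpha,2}\Big(\|(w_k^{-1}A_kg)\|_{\tilde\beta,\infty}+\|(w_k^{-1}A_kP_kg)\|_{\tilde\beta,2}\Big)\lesssim\|F\|_\alpha\|g\|_\beta .
$$
\end{lemma}

\begin{lemma}\label{local}
Let $\alpha,\beta\in[0,1]^d$, with $\beta_j>0$ whenever $\alpha_j\in\{0,1\}$. Let $G>0$ satisfy $G(x-y)\lesssim\la y\ra G(x)$, and let $I\subset[0,\infty)$. Then
$$
\|(G\,A_kP_kF)_{k\in I}\|_{\alpha+\beta,2}\lesssim\|F\|_\alpha\|G\|_\beta .
$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}: sufficiency]
Normalize $\|m\|=1$, assume $f,g\ne0$, and write $F=D^\sigma f$. Fix $\ep_0\in(0,1)$ such that (i) still holds for $r_1-\ep_0$ and $r_2-\ep_0$.

Let $B_k$ be the bilinear operator with symbol $|\xi+\eta|^sm(\xi,\eta)\Psi(2^{-k}\xi,2^{-k}\eta)$, so that $D^sT_m=\sum_kB_k$. All the series below converge pointwise, so by Fatou's lemma it is enough to bound finite sums.

Let $\widehat H(\zeta)=|\zeta|^s\phi(\zeta/4)$. Then $|H(y)|\lesssim\la y\ra^{-d-s}$, and $H$ is a Schwartz function if $s$ is even. By (ii), $\int\la y\ra^t|H|<\infty$ for some $t>E_1(\gamma)$. Since $B_k(f,g)=B_k(S_{k+1}f,S_{k+1}g)$ has spectrum in $|\zeta|\le2^{k+2}$,
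\begin{equation}\label{point}
|B_k(f,g)|\lesssim2^{k\sigma}\int|H(y)|\,\tau_k^yU_k(A_kf,A_kg)\,dy .
\end{equation}
Propositions \ref{lin} and \ref{bil} with $I=\{k\}$ give, for all $\alpha,\beta\in[0,1]^d$,
\begin{equation}\label{single}
\|B_k(f,g)\|_\gamma\lesssim2^{k\sigma}\|f\|_\alpha\|g\|_\beta .
\end{equation}

Because $B_k(S_{k-5}f,S_{k-5}g)=0$, we have $D^sT_m(f,g)=\Pi_1+\Pi_2+\Pi_3$, where
$$
\Pi_1=\sum_kB_k(P_kf,S_{k-5}g),\quad\Pi_2=\sum_kB_k(S_{k-5}f,P_kg),\quad\Pi_3=\sum_kB_k(P_kf,P_kg).
$$
The term $\Pi_2$ is symmetric to $\Pi_1$. Note also that $|P_kf|\lesssim A_kP_kf\lesssim2^{-k\sigma}A_kP_kF$.

If $h$ has spectrum in $|\eta|\le2^{k-4}$, then $B_k(P_kf,h)$ has spectrum in $2^{k-2}\le|\zeta|\le2^{k+2}$. Let $\tilde H$ be a Schwartz function whose Fourier transform equals $|\zeta|^s$ for $1/4\le|\zeta|\le4$, and put $\tilde K_k(y,z)=\int\tilde H(w)K_k(y-w,z-w)\,dw$. Then
\begin{equation}\label{hl}
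B_k(P_kf,h)=2^{k\sigma}\iint\tilde K_k(y,z)\,\tau_k^yP_kf\,\tau_k^zh\,dy\,dz ,
\end{equation}
and $\tilde K_k$ obeys the same weighted $L^2$ bound as $K_k$, up to a constant. Let $U_k'$ be defined like $U_k$, with the kernel $\la y\ra^{\ep_0}\la z\ra^{\ep_0}(|K_k|+|\tilde K_k|)$. Proposition \ref{bil} applies to $U_k'$.

\smallskip
\noindent\textbf{Case 1:} $\sigma<0$. The symbol $|\xi|^{-\sigma}\phi(\xi)$ has an integrable kernel, so $\|S_{k+1}f\|_\alpha\lesssim2^{-k\sigma}\|F\|_\alpha$, and likewise for $g$. By \eqref{single},
\begin{equation}\label{min}
\|B_k(f,g)\|_\gamma\lesssim\min\big(2^{k\sigma}\|f\|_\alpha\|g\|_\beta,\ 2^{-k\sigma}\|D^\sigma f\|_\alpha\|D^\sigma g\|_\beta\big).
\end{equation}
Summing $\rho$-th powers bounds $\|\sum_kB_k(f,g)\|_\gamma$ by a multiple of the geometric mean of the two terms in \eqref{L}.

\smallskip
\noindent\textbf{Case 2:} $\alpha,\beta\in[0,1)^d$ and all $\gamma_j>0$. By (iii), this covers $\sigma=0$. Take $\tilde\alpha,\tilde\beta,w_k$ from Lemma \ref{weights}. We have
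$$
1\lesssim\la y\ra^{\ep_0}\la z\ra^{\ep_0}\,\tau_k^yw_k\,\tau_k^z(w_k^{-1}).
$$
Hence \eqref{hl} and \eqref{point} give
\begin{align*}
|B_k(P_kf,S_{k-5}g)|&\lesssim U_k'(w_kA_kP_kF,\ w_k^{-1}A_kg),\\
|B_k(P_kf,P_kg)|&\lesssim\int|H(y)|\,\tau_k^yU_k'(w_kA_kP_kF,\ w_k^{-1}A_kP_kg)\,dy .
\end{align*}
To the first line apply Lemma \ref{LP}, and then Proposition \ref{bil} with $\tilde\alpha,\tilde\beta$ and $(v_1,v_2)=(2,\infty)$. To the second apply Proposition \ref{lin} with $v=1$, and then Proposition \ref{bil} with $\tilde\alpha,\tilde\beta$ and $v_1=v_2=2$. Lemma \ref{weights} now yields $\|\Pi_1\|_\gamma+\|\Pi_3\|_\gamma\lesssim\|F\|_\alpha\|g\|_\beta$.

\smallskip
\noindent\textbf{Case 3:} $\sigma>0$. The terms of $\Pi_3$ satisfy the bound in \eqref{min}, so they can be summed as before. For $\Pi_1$ we claim that, if $h$ has spectrum in $|\eta|\le2^{l+1}$, then
\begin{equation}\label{claim}
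\Big\|\sum_{k\ge l+5}B_k(P_kf,h)\Big\|_\gamma\lesssim\|F\|_\alpha\|h\|_\beta .
\end{equation}
Assume this for the moment. Following \cite{BL}, write
$$
\Pi_1=\sum_{k<J+5}B_k(P_kf,S_{k-5}g)+\sum_{k\ge J+5}B_k(P_kf,S_Jg)+\sum_{l>J}\sum_{k\ge l+5}B_k(P_kf,\Delta_lg).
$$
By \eqref{single}, \eqref{claim} and $\|\Delta_lg\|_\beta\lesssim2^{-l\sigma}\|D^\sigma g\|_\beta$,
$$
\|\Pi_1\|_\gamma\lesssim2^{J\sigma}\|f\|_\alpha\|g\|_\beta+\|F\|_\alpha\|g\|_\beta+2^{-J\sigma}\|F\|_\alpha\|D^\sigma g\|_\beta .
$$
Choosing $2^{J\sigma}\approx\|F\|_\alpha/\|f\|_\alpha$ gives \eqref{L}.

It remains to prove \eqref{claim}. By dilation we may take $l=0$. Put
$$
G=A_0h,\qquad a_k=A_kP_kF,\qquad H_k(y)=\int\la z\ra^{\ep_0}|\tilde K_k(y,z)|\,dz .
$$
Then $\int\la y\ra^{\ep_0}H_k\lesssim1$ by the Cauchy--Schwarz inequality, and the constant family $(G)_{k\ge0}$ is slowly varying.

Replacing $\tau_k^zh$ by $h$ in \eqref{hl} produces $h\,\Lambda_kf$, where $\Lambda_k$ is the linear multiplier with symbol $|\xi|^sm(\xi,0)\Psi(2^{-k}\xi,0)$. We have
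$$
|\tau_k^zh-h|\lesssim(2^{-k}|z|)^{\ep_0}(\tau_k^zG+G),
$$
by the mean value theorem if $|z|\le2^k$ and trivially otherwise. The error made in the replacement is therefore at most a multiple of
$$
2^{-k\ep_0}\Big(U_k'(a_k,G)+G\int H_k(y)\,\tau_k^ya_k\,dy\Big).
$$
By Proposition \ref{bil} with $I=\{k\}$, and by Minkowski's and H\"older's inequalities, its norm is $\lesssim2^{-k\ep_0}\|F\|_\alpha\|h\|_\beta$. This is summable, and we are left with $h\sum_{k\ge5}\Lambda_kf$.

Suppose first that $m(\xi,0)=c|\xi|^{-\nu}$. Then $\sum_{k\ge5}\Lambda_kf=c(F-\Phi(D)F)$ for a fixed $\Phi\in C_c^\infty$, and \eqref{claim} follows for all exponents. This proves the last assertion of the theorem.

For general $m$, condition (iii) gives $\beta_j>0$ whenever $\alpha_j\in\{0,1\}$. Let $\ep=\ep_0/(2d+3)$. Then
$$
|h\,\Lambda_kf|\lesssim G\int H_k(y)\,\tau_k^ya_k\,dy\lesssim G^{1-\ep}\int\la y\ra^{(d+2)\ep}H_k(y)\,\tau_k^y(G^\ep a_k)\,dy .
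$$
The last kernel has a bounded moment of order $(d+1)\ep>E_1(\alpha+\ep\beta)$. Apply Lemma \ref{LP}, H\"older's inequality, Proposition \ref{lin} with $\theta=\alpha+\ep\beta$, and Lemma \ref{local} with $G^\ep$ and $\ep\beta$. This gives
$$
\Big\|\sum_{k\ge5}h\,\Lambda_kf\Big\|_\gamma\lesssim\|G\|_\beta^{1-\ep}\,\|(G^\ep a_k)\|_{\alpha+\ep\beta,2}\lesssim\|F\|_\alpha\|G\|_\beta ,
$$
and \eqref{claim} is proved.
\end{proof}

\begin{remark}
{\rm In Case 2 each $\Pi_i$ is bounded by just one of the two terms of \eqref{L}, whatever $\sigma$ is. The second term may therefore carry any other pair of exponents in $[0,1)^d$ with sum $\gamma$.}
\end{remark}

\section{Necessity of the conditions}

Let $\mathcal T$ be the class of Schwartz functions whose spectrum is compact and does not contain the origin. In this section all symbols are smooth off the origin. We say that $m$ satisfies $L(C)$ if \eqref{L} holds for $f,g\in\mathcal T$ with $C$ in place of $C\|m\|$. A sequence on $\Z^d$ is identified with a function that is constant on the cubes $n+[0,1)^d$.

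\begin{lemma}\label{restrict}
Suppose that $m$ satisfies $L(C)$ and $\emptyset\ne J\subset\{1,\dots,d\}$. Then its restriction to $\R^J\times\R^J$ satisfies $L(C'C)$ for the exponents $(\alpha_j,\beta_j)_{j\in J}$, with $C'$ independent of $m$.
\end{lemma}

\begin{proof}
Write $x=(x',x'')$ with $x''\in\R^J$, and let $\chi\neq0$ be a Schwartz function with compact spectrum. Test on $\chi(\ep x')f(x'')$ and $\chi(\ep x')g(x'')$, and rescale $x'$. The powers of $\ep$ cancel. As $\ep\to0$, the functions on the right converge in the Schwartz topology, and the function on the left converges pointwise. Mixed norms of tensor products factor, so Fatou's lemma gives the claim.
\end{proof}

The next lemma explains why running maxima appear.

\begin{lemma}\label{running}
Suppose that $\gamma_1>0$ and that $m$ satisfies $L(C)$. Fix $f_0,g_0\in\mathcal T$, and let $\kappa(n)$ be the infimum of $|D^sT_m(f_0,g_0)|$ on $n+[0,1)^d$. Then $\|\kappa\|_{\gamma^*}\le C'C$, with $C'$ independent of $m$.
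\end{lemma}

\begin{proof}
Call $i$ a leader if $\gamma_i>\gamma_l$ for all $l<i$. Let $J_i$ be the set of indices after a leader $i$ and before the next leader, so that $\gamma_j^*=\gamma_i$ for $j\in J_i$. For large integers $N$ and $\Lambda$, let $Z\subset\Z^d$ be the set defined by
$$
1\le n_j\le N\quad(j\in J_i),\qquad n_i=\sum_{j\in J_i}\Lambda^jn_j\qquad\text{for every leader }i .
$$
It is a product of sets $Z_i$, one for each block $\{i\}\cup J_i$. As $\Lambda\to\infty$, the $i$-th coordinates of distinct points of $Z_i$ move infinitely far apart. Moreover $\|\one_Z\|_\theta=\prod'N^{\theta_j}$, where $\prod'$ runs over the indices that are not leaders.

Let $f=\sum_{n\in Z}f_0(\cdot-n)$ and $g=\sum_{n\in Z}g_0(\cdot-n)$. By the triangle inequality, the right side of $L(C)$ is $\lesssim C\prod'N^{\gamma_j}$. Let $\kappa_R=\kappa\one_{[-R,R]^d}$, with $R<N/2$ an integer. By the Riemann--Lebesgue lemma, in a fixed neighborhood of $n\in Z$ all terms of $D^sT_m(f,g)$ other than $D^sT_m(f_0,g_0)(\cdot-n)$ tend to zero uniformly as $\Lambda\to\infty$. So for large $\Lambda$ we have $|D^sT_m(f,g)|\ge\frac12\kappa_R*\one_Z$, the convolution being taken on $\Z^d$.

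We estimate $\|\kappa_R*\one_Z\|_\gamma$ from below, one block at a time. Fix the variables outside the first block. At most one point of $\prod_{i>1}Z_i$ then contributes. Fix also $n_j\in(R,N-R]$ for $j\in J_1$. As $n_1$ varies, each value of the corresponding slice of $\kappa_R$ occurs exactly once. Hence the $\ell^{1/\gamma_1}$ norm in $n_1$ is the $\ell^{1/\gamma_1}$ norm of that slice over the whole block. The norms in the variables $n_j$, $j\in J_1$, then contribute at least $\prod_{j\in J_1}(N-2R)^{\gamma_j}$. What remains is a convolution of the same form with one block fewer. By induction,
$$
\|\kappa_R*\one_Z\|_\gamma\ge\|\kappa_R\|_{\gamma^*}{\prod}'(N-2R)^{\gamma_j}.
$$
Let $N\to\infty$, and then $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: necessity]
Let $\e$ be the last coordinate vector.

\smallskip
\noindent\textbf{Condition (i).} Let $\chi\in C_c^\infty(B(0,\frac12))$ equal $1$ on $B(0,\frac14)$. For a finitely supported $K\ge0$ on $\Z^{2d}$, put
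$$
m_K(\xi,\eta)=|\xi+\eta|^{-s}\chi(\xi-\e)\chi(\eta-\e)\sum_{y,z}K(y,z)e^{-iy\cdot(\xi-\e)-iz\cdot(\eta-\e)}.
$$
Only boundedly many scales occur in $\|m_K\|$. Each of the corresponding kernels is, up to dilation, a sum of translates of one Schwartz function with coefficients of modulus $K(y,z)$. Hence
$$
\|m_K\|\lesssim\mathcal N(K):=\|\la y\ra^{r_1}\la z\ra^{r_2}K\|_{\ell^2}.
$$
If $\varphi\ge0$ has spectrum in $B(0,\frac14)$ and $f_0=g_0=e^{i\e\cdot x}\varphi$, then
\begin{equation}\label{positive}
|D^sT_{m_K}(f_0,g_0)(x)|=\sum_{y,z}K(y,z)\varphi(x-y)\varphi(x-z).
\end{equation}
Replacing $\varphi$ by $\varphi(\ep\cdot)$ and letting $\ep\to0$, we get $\sum K\lesssim\mathcal N(K)$ from \eqref{L}. This forces $r_1,r_2>d/2$, which is all of (i) if $E_{3/2}(\gamma)=0$.

Otherwise let $j_0$ be the first index with $\gamma_{j_0}>3/2$. Write $y=(y',y'')$ with $y'\in\Z^{d'}$, $d'=j_0-1$, and put $t=2d'+\sum_{j\ge j_0}\gamma_j^*$. For $1\le l\le N$, let $K(y,z)=2^{-lt}$ when $y,z\in[2^l,2^{l+1})^d$ and $y''=z''$. Let $K=0$ elsewhere. Then
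$$
\mathcal N(K)^2\approx\sum_{l=1}^N2^{2l(r_1+r_2-d-E_{3/2}(\gamma))},
$$
which is $\lesssim N$ if the second inequality in (i) fails.

Restrict $m_K$ to the variables with $j\ge j_0$, using Lemma \ref{restrict}. This replaces $K$ by $\sum_{y',z'}K$. In these variables choose $\varphi\ge1$ on the unit cube. By \eqref{positive}, the sequence of Lemma \ref{running} satisfies $\kappa\ge2^{l(2d'-t)}$ on $[2^l,2^{l+1})^{d-d'}$. Each of these $N$ cubes contributes at least $1$ to the norm, and they are disjoint in the last variable. Thus $N^{\gamma_d^*}\lesssim N^{1/2}$, which is impossible since $\gamma_d^*>3/2$.

\smallskip
\noindent\textbf{Condition (ii).} Suppose that $0<s\le E_1(\gamma)$ and that $s$ is not an even integer. We show that $m=|(\xi,\eta)|^{-\nu}$ satisfies no $L(C)$. By Lemma \ref{restrict} we may discard the variables before the first $j$ with $\gamma_j>1$. So we assume $\gamma_1>1$, and then $d+s\le\sum_j\gamma_j^*$.

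As in \cite{MS,GO}, take $f_0=e^{i\e\cdot x}\varphi$ and $g_0=e^{-i\e\cdot x}\varphi$, where $\widehat\varphi\ge0$ is a nonzero even bump supported in $B(0,\frac14)$. Then $T_m(f_0,g_0)$ is a Schwartz function with nonzero integral. Off the origin the kernel of $D^s$ is $c|x|^{-d-s}$ with $c\neq0$. Hence $\kappa(n)\gtrsim|n|^{-d-s}$ for large $n$. Every cube $[2^l,2^{l+1})^d$ with $l$ large contributes $\gtrsim1$ to $\|\kappa\|_{\gamma^*}$. This norm is therefore infinite, contradicting Lemma \ref{running}.

\smallskip
\noindent\textbf{Condition (iii).} By Lemma \ref{restrict} we may work in the single variable $x_j$, with exponents $p,q,u$. Let $\widehat f_N(\xi)=\phi(\xi/N)-\phi(N\xi)$. Then $f_N\in\mathcal T$, $\|f_N\|_1\lesssim1$, and $f_N\to0$ off the origin. Note also that if $\varphi\in\mathcal T$ and $\varphi(0)=0$, then $\sum_l|\varphi(\Lambda^lx)|\lesssim1$ uniformly in $x$ and $\Lambda\ge2$.

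Suppose first that $s>\nu$, $q=\infty$ and $p\in\{1,\infty\}$; the remaining pair is symmetric. Take $m=\xi_j|(\xi,\eta)|^{-\nu-1}$ and $g=\chi(\ep\cdot)$, with $\chi\in\mathcal T$ and $\chi(0)=1$. Letting $\ep\to0$, we get $\|\mathcal HF\|_p\lesssim\|F\|_p$ on $\mathcal T$, where $\mathcal H$ is the Hilbert transform. For $p=1$ this fails on the $f_N$. For $p=\infty$ it fails on $\sum_{l=1}^N\varphi(2^l\cdot)$, where $\varphi(0)=0\ne\mathcal H\varphi(0)$.

Now let $s=\nu$. Take $m=|(\xi,\eta)|^{-\nu}$ if $\nu>0$, and $m=|\xi+\eta|^2/|(\xi,\eta)|^2$ if $\nu=0$. In both cases we must disprove $\|T_\mu(f,g)\|_u\lesssim\|f\|_p\|g\|_q$ on $\mathcal T$, where
$$
\mu(\xi,\eta)=|\xi+\eta|^\lambda(\xi^2+\eta^2)^{-\lambda/2},\qquad\lambda>0 .
$$
Up to symmetry there are three cases.

(a) $p=q=\infty$. The symbol $\mu$ is homogeneous of degree $0$, continuous off the origin, and smooth and nonconstant in the open positive quadrant. If $\partial_\xi\partial_\eta\mu$ vanished in that quadrant, then $\mu(\xi,\eta)-\mu(\xi',\eta)$ would not depend on $\eta$. Letting $\eta\to0$, it would be zero, and $\mu$ would be constant. So we can find $\varphi,\psi\in\mathcal T$, whose Fourier transforms are derivatives of bumps, with $\varphi(0)=\psi(0)=0$ and $c=T_\mu(\varphi,\psi)(0)\ne0$.

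The functions $f=\sum_{l=1}^n\varphi(\Lambda^l\cdot)$ and $g=\sum_{l=1}^n\psi(\Lambda^l\cdot)$ are uniformly bounded. As $\Lambda\to\infty$, each off-diagonal term of $T_\mu(f,g)(0)$ tends to a multiple of $\varphi(0)$ or $\psi(0)$. Thus $T_\mu(f,g)(0)\to nc$, which is unbounded in $n$.

(b) $p=1$, $q=\infty$. Let $\mu^*(\xi,\eta)=\mu(-\xi-\eta,\eta)$. Then $\int T_\mu(f_N,g)h\to T_{\mu^*}(h,g)(0)$ as $N\to\infty$. The estimate would thus give $|T_{\mu^*}(h,g)(0)|\lesssim\|h\|_\infty\|g\|_\infty$. But the argument in (a) applies equally to $\mu^*$.

(c) $p=1$, $q<\infty$. Fix $\varphi\in\mathcal T$ with $\varphi(0)\ne0$. For $\eta$ in the spectrum of $\varphi$ we have $|\mu(\xi,\eta)-1|\lesssim\la\xi\ra^{-1}$. Hence $T_\mu(f_N,\varphi)-f_N\varphi$ converges in $L^2$ to the function $h$ given by
$$
\widehat h(\zeta)=\frac1{2\pi}\int(\mu(\zeta-\eta,\eta)-1)\widehat\varphi(\eta)\,d\eta .
$$
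Since $\widehat h$ is continuous and $\widehat h(0)=-\varphi(0)$, we have $h\ne0$. By homogeneity, replacing $\varphi$ by $\varphi(t\cdot)$ replaces $h$ by $t\,h(t\cdot)$. Fatou's lemma therefore turns the estimate into
$$
\Big\|\sum_{l=1}^n\Lambda^{l/u}h(\Lambda^l\cdot)\Big\|_u\lesssim\Big\|\sum_{l=1}^n\Lambda^{l/q}\varphi(\Lambda^l\cdot)\Big\|_q .
$$
The case $n=1$ shows that $h\in L^u$. Approximate $h$ and $\varphi$ by functions with compact support away from $0$, whose dilates are disjointly supported for large $\Lambda$. Letting $\Lambda\to\infty$ then gives $n^{1/u}\lesssim n^{1/q}$, which is false because $1/u=1+1/q$.
\end{proof}

The counterexample for (ii) used the symbol of the product or of $\I_\nu$. For $s=\nu>0$, the one for (iii) used the symbol of $\I_\nu$. Corollaries \ref{corKP} and \ref{corI} follow.

\section{Appendix}

We prove Lemmas \ref{weights} and \ref{local}. The first is in the spirit of extrapolation to infinite exponents \cite{LMMOV}, and the second is related to Bourgain's $L^1$-valued extension of (A) in \cite{B}. Both rest on a stopping time argument of the type used by Lerner \cite{Le}.

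\begin{lemma}\label{stop}
Let $\mathcal D$ consist of some dyadic cubes of equal size in $\R^n$, together with their descendants down to a fixed generation. Let $Y$ be a quasi-normed function lattice such that $\|\cdot\|_Y^\rho$ is subadditive for small $\rho$. Suppose that $0\le h_S\in Y$ and $c_S\ge0$ satisfy
$$
\Big|\Big\{t\in Q:\Big\|\sum_{S\subset Q}h_S\one_S(t)\Big\|_Y>c_Q\Big\}\Big|\le\frac{|Q|}2\qquad(Q\in\mathcal D).
$$
Then $\big\|\,\|\sum_Sh_S\one_S\|_Y\big\|_\theta\lesssim\|\sup_Qc_Q\one_Q\|_\theta$ for every $\theta\in(0,\infty)^n$.
\end{lemma}

\begin{proof}
Select the top cubes. Inside each selected $Q$, select the maximal cubes $P$ with $\|\sum_{P\subset S\subset Q}h_S\|_Y>c_Q$, and iterate. These $P$ cover at most half of $Q$. Let $X_Q$ be the rest of $Q$; the sets $X_Q$ are disjoint.

For $t\in Q$, the sum of the $h_S$ with $t\in S\subset Q$ and $S$ contained in no such $P$ has norm at most $c_Q$. Hence $\|\sum_Sh_S\one_S\|_Y^\rho\le\sum c_Q^\rho\one_Q$, where the sum runs over the selected cubes. Take $\rho$ so small that all $\rho\theta_j<1$. For $w\ge0$,
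$$
\int\sum c_Q^\rho\one_Q\,w\le2\sum c_Q^\rho|X_Q|\la w\ra_Q\lesssim\int\big(\sup_Qc_Q\one_Q\big)^\rho Mw .
$$
Conclude by duality, since $M$ is bounded for the exponents $1-\rho\theta_j\in(0,1)$.
\end{proof}

\begin{lemma}\label{square}
For $\theta\in(0,\infty)^d$ and $W\ge0$,
$$
\|(A_kW\cdot A_kP_kF)_{k\in I}\|_{\theta,2}\lesssim\Big\|\sup_{k\ge\min I}A_kW\cdot A_kF\Big\|_\theta .
$$
\end{lemma}

\begin{proof}
The operator $F\mapsto(\sum_k(A_kP_kF)^2)^{1/2}$ is of weak type $(1,1)$ by (A). Indeed, it is the norm in $\ell^2(L^1(\omega\,dy))$ of $(\tau_k^yP_kF)_{k,y}$. This convolution operator is bounded on $L^2$ by Plancherel's theorem, and the gradient of its kernel has norm at most
$$
C\sum_k2^{k(d+1)}\omega(2^kx)\lesssim|x|^{-d-1}.
$$

Let $Q$ have side $2^{-l}$, and let $k\ge l$. On $Q$ we have
$$
A_k(F\one_{(3Q)^c})+A_kP_k(F\one_{(3Q)^c})\lesssim2^{2(l-k)}\inf_QA_lF ,
$$
and similarly for $W$. To $F\one_{3Q}$ and $W\one_{3Q}$ we apply the weak type bounds for the square function and for $M$. It follows that, on at least half of $Q$,
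$$
\sup_{k\ge l}(A_kW)^2\sum_{k\ge l}(A_kP_kF)^2\le c_Q:=C\inf_Q(A_lW\cdot A_lF)^2 .
$$
Now use Lemma \ref{stop} with $Y=\R$ and exponents $2\theta$, for the cubes of side between $2^{-\max I}$ and $2^{-\min I}$. Take $h_S=\inf_S(A_kW\cdot A_kP_kF)^2$ if $S$ has side $2^{-k}$ with $k\in I$, and $h_S=0$ otherwise. By slow variation this infimum is comparable to every value on $S$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{weights}]
We may assume $F,g\ne0$. Fix $\varrho>1$ with all $\varrho\alpha_j,\varrho\beta_j<1$, and let $\ep$ be small. We modify the functions and their exponents successively for $j=d,d-1,\dots,1$. Before step $j$, all current exponents with index larger than $j$ lie in $(0,1)$, and the others are unchanged.

If $\alpha_j,\beta_j>0$, we do nothing. Suppose $\alpha_j=0$, so that $\beta_j>0$. Let $\Gamma=[g]_{j-1}$, computed with the current function and exponents, and let $V=(M\Gamma)^\ep$, with $M$ acting in $x_j,\dots,x_d$. Let $\delta_i=\ep\beta_i$ for $i\ge j$, and $\delta_i=0$ for $i<j$. The operator $M$ is bounded for the exponents $(\beta_j,\dots,\beta_d)$, and $V\ge\Gamma^\ep$. Therefore
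$$
\|FV\|_{\alpha+\delta}\lesssim\|F\|_\alpha\|g\|_\beta^\ep,\qquad\|g/V\|_{\beta-\delta}\le\|g\|_\beta^{1-\ep}.
$$
We pass to $FV$, $g/V$, $\alpha+\delta$ and $\beta-\delta$. If $\beta_j=0$, we exchange the roles of the two functions.

At the end we have $\tilde\alpha,\tilde\beta\in(0,1/\varrho)^d$ with sum $\gamma$, and a weight $W=e^{\ep b}$ such that, for the original functions,
$$
\|FW\|_{\tilde\alpha}\|g/W\|_{\tilde\beta}\lesssim\|F\|_\alpha\|g\|_\beta .
$$
The function $b$ is a sum of at most $d$ terms $\pm\log M\Gamma$. By the theorem of Coifman--Rochberg \cite{CR}, $\|b\|_{BMO}\le C_d$.

Let $b_k(x)$ be the mean of $b$ on $B(x,2^{-k})$, and put $w_k=e^{\ep b_k}$. Since $|\tau_k^yb_k-b_k|\le C_d\log(2+|y|)$, the required bound for $\tau_k^yw_k/w_k$ holds when $\ep$ is small. The John--Nirenberg inequality on the balls $B(x,2^{i-k})$, $i\ge0$, together with Jensen's inequality, gives $A_k(e^{\lambda b})\approx e^{\lambda b_k}$ for $|\lambda|\le c_d$. If $\ep\varrho'\le c_d$, we obtain $w_k^{\pm1}\approx A_k(W^{\pm1})$ and
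$$
w_kA_kF\le w_k(A_k|FW|^\varrho)^{1/\varrho}(A_kW^{-\varrho'})^{1/\varrho'}\lesssim M(|FW|^\varrho)^{1/\varrho}.
$$
Likewise $w_k^{-1}A_kg\lesssim M(|g/W|^\varrho)^{1/\varrho}$. The lemma follows from Lemma \ref{square} and the boundedness of $M$ for the exponents $\varrho\tilde\alpha$ and $\varrho\tilde\beta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{local}]
Let $\gamma=\alpha+\beta$, and note that all $\gamma_j>0$. Since $A_kG\approx G$ for $k\ge0$, Lemma \ref{square} reduces the problem to bounding $\|G\sup_{k\ge0}A_kF\|_\gamma$. We may take $F\ge0$.

The supremum is controlled by $A_0F$, which is handled by H\"older's inequality, plus the maximal function over cubes of side at most $1/6$. Each such cube lies in a cube of comparable side, at most $1$, from one of the translates of the dyadic grid by $\{0,1/3\}^d$. So it suffices to treat the dyadic maximal operator over cubes of side at most $1$, with $G$ constant on unit dyadic cubes. By monotone convergence we use only finitely many generations.

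Write $x=(x',t)\in\R^j\times\R^{d-j}$. Let $F_j$ and $G_j$ be the partial norms of $F$ and $G$ for the exponents $\alpha$ and $\beta$. The brackets $[\cdot]_j$ will refer to $\gamma$. For a dyadic cube $Q\subset\R^{d-j}$ of side at most $1$, let $G_j(Q)$ be the value of $G_j$ on $Q$. Let $M_Q$ denote, in any dimension, the dyadic maximal operator over cubes whose side is at most that of $Q$. We prove by induction on $j<d$ that, for all $F$ and $Q$,
\begin{equation}\label{Wj}
\big|\{t\in Q:[G\,M_QF]_j(t)>C\,G_j(Q)\la F_j\ra_Q\}\big|\le|Q|/2 .
\end{equation}
For $j=0$ this is the weak type $(1,1)$ inequality.

Assume \eqref{Wj} for $j-1$, where $1\le j\le d$. Put $p=1/\alpha_j$, $q=1/\beta_j$ and $u=1/\gamma_j$. Fix $Q\subset\R^{d-j}$; if $j=d$, then $Q$ is a point, with side and measure $1$. We apply Lemma \ref{stop} to the dyadic cubes $S\subset\R\times Q$ whose side is at most that of $Q$. We take for $Y$ the space of $\ell^\infty$-valued functions on $\R^{j-1}$, with exponents $\gamma_1,\dots,\gamma_{j-1}$. The sequence $h_S$ has a single nonzero entry, indexed by the generation of $S$. Its value at a point of $\R^{j-1}$ is $G\la F\ra_{S'\times S}$, where $S'$ is the dyadic cube of that generation containing the point. We obtain
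$$
\|[G\,M_QF]_{j-1}\|_{L^u(\R\times Q)}\lesssim\|G_{j-1}M_QF_{j-1}\|_{L^u(\R\times Q)} .
$$
The right side is $\lesssim\|G_{j-1}\|_{L^q(\R\times Q)}\|F_{j-1}\|_{L^p(\R\times Q)}$. For $p>1$ this follows from H\"older's inequality and the maximal theorem. If $p=1$, then $q<\infty$ and $u<1$. For each unit dyadic interval $J$, the function $G_{j-1}$ is constant on $J\times Q$, and Kolmogorov's inequality gives
$$
\int_{J\times Q}(M_QF_{j-1})^u\lesssim|Q|^{1-u}\|F_{j-1}\|_{L^1(J\times Q)}^u .
$$
We sum over $J$ by H\"older's inequality, using $1-u=u/q$. Thus in all cases
\begin{equation}\label{Sj}
\|[G\,M_QF]_j\|_{L^u(Q)}\lesssim\|G_j\|_{L^q(Q)}\|F_j\|_{L^p(Q)} .
\end{equation}
For $j=d$ this is the desired estimate.

For $j<d$, consider the maximal dyadic cubes $P\subset Q$ with $\la F_j\ra_P>4\la F_j\ra_Q$. They cover at most a quarter of $Q$. Define $\tilde F$ by averaging $F$ in the variable $t$ over each $P$. Minkowski's inequality gives $\tilde F_j\lesssim\la F_j\ra_Q$ almost everywhere on $Q$. Also $M_Q\tilde F(x',t)=M_QF(x',t)$ for $t\in Q\setminus\bigcup P$. Applying \eqref{Sj} to $\tilde F$ and using Chebyshev's inequality, we obtain \eqref{Wj}. This closes the induction.
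\end{proof}

\end{document}
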